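\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbF}{\mathbb F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bU}{\mathbf U}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

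\title[A colinear splitting of the quantum Frobenius morphism]
{A unital colinear splitting of the quantum Frobenius morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over the ring of cyclotomic integers $\bbZ[q]$, Lusztig's quantum Frobenius
morphism has a section which is a unital homomorphism of comodule algebras. The
non-unital splitting of Gros and Kaneda is a direct summand of it. Consequently
the quantum algebra with divided powers is the smash product of its Frobenius
kernel with the Kostant form, with no prime inverted. The same holds for the
algebra of distributions of a simply connected semisimple group in every
positive characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Fix a Cartan matrix $A$ of finite type and rank $\ell$, with Lie algebra $\fg$,
and an integer $l>1$ prime to the nonzero entries of $A$. In particular $l$ is
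odd. Let $q$ be a primitive $l$-th root of unity and $\cO=\bbZ[q]$. The quantum
Frobenius morphism $\Fr:U_\cO\to\bU_\cO$ of \cite[8.10]{L90} maps the quantum
algebra with divided powers onto the Kostant form of the enveloping algebra of
$\fg$. Gros and Kaneda \cite[Thm.~1.5]{GK15} proved that over
$\cB=\cO[\frac12]$ it has a multiplicative section $\phi$. This section is not
unital. It takes its values in a corner $\kappa U_\cB\kappa$, and on a weight
module it sees only the weights divisible by $l$. We prove here that $\phi$ is a
direct summand of a \emph{unital} section, defined over $\cO$ and compatible with
the coaction of $\bU_\cO$. Such a section describes the whole of $U_\cO$, as a
semidirect product of its Frobenius kernel and $\bU_\cO$.

\subsection{}
The map $\phi$ is the quantum version of a splitting of Frobenius on algebras of
distributions \cite{G,GK11}, since extended to reductive groups \cite{GKred}.
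McGerty \cite[Prop.~3.4]{Mc} constructed its counterpart for the modified quantum
algebra, for arbitrary $l$. All these maps are supported on the divisible
weights. The closest result to ours is due to Lonergan \cite{Lo}: for $SL_2$ in
characteristic $p\geq3$, the assignment $X^{(n)}\mapsto X^{(pn)}$,
$Y^{(n)}\mapsto Y^{(pn)}$ is a unital splitting. We recover this in \ref{sl2},
and we show in \ref{naive} that the same formula fails in type $A_2$. In
arbitrary type it is known that, over a field of characteristic zero, the quantum
algebra is a cleft extension of the small one \cite[3.4]{An}, that is, a crossed
product twisted by a cocycle. Our theorem removes the cocycle, and does so over
$\cO$.

\subsection{}
We need some notation to state it. Let $d_i$ be the smallest positive integers
making $(d_ia_{ij})$ symmetric, and put $q_i=q^{d_i}$. Let $U$ be Lusztig's
$\bbZ[v,v^{-1}]$-form, generated by the $E_i^{(n)}$, $F_i^{(n)}$, $K_i^{\pm1}$,
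and let $\bU$ be Kostant's $\bbZ$-form, generated by the $X_i^{(n)}$,
$Y_i^{(n)}$. Put $H_i=[X_i,Y_i]$. For a commutative $\cO$-algebra $R$, a
subscript $R$ denotes extension of scalars, with $v\mapsto q$. In $U_\cO$ the
$K_i$ are grouplike and
\begin{equation}\label{cop}
\begin{split}
\Delta(E_i^{(n)})&=\sum_{j=0}^n q_i^{j(n-j)}E_i^{(n-j)}K_i^j\otimes E_i^{(j)},\\
\Delta(F_i^{(n)})&=\sum_{j=0}^n q_i^{-j(n-j)}F_i^{(j)}\otimes K_i^{-j}F_i^{(n-j)}.
\end{split}
\end{equation}
The Hopf algebra morphism $\Fr$ sends $E_i^{(nl)},F_i^{(nl)},K_i$ to
$X_i^{(n)},Y_i^{(n)},1$, and kills $E_i^{(n)}$ and $F_i^{(n)}$ when $l\nmid n$.
The splitting of \cite{GK15} is given by
\begin{equation}\label{phi}
\phi(X_i^{(n)})=E_i^{(nl)}\kappa,\qquad
\phi(Y_i^{(n)})=F_i^{(nl)}\kappa,\qquad
\kappa=\prod_{i=1}^{\ell}\frac1{2l}\sum_{j=0}^{2l-1}K_i^j .
\end{equation}

\subsection{}
The map $\delta=(\id\otimes\Fr)\circ\Delta$ makes $U_R$ a right
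$\bU_R$-comodule algebra. Its \emph{Frobenius kernel} is the algebra of
coinvariants
\[
U_R^{\rm co}=\{a\in U_R\mid\delta(a)=a\otimes1\}.
\]
For $R=\cO$ this is an order in the small quantum algebra (see \ref{small}). A
linear map $\psi:\bU_R\to U_R$ is \emph{colinear} if
$\delta\circ\psi=(\psi\otimes\id)\circ\Delta$. It is \emph{homogeneous} if it
preserves the gradings in which $E_i,F_i,X_i,Y_i$ have degrees
$\alpha_i,-\alpha_i,l\alpha_i,-l\alpha_i$, where the $\alpha_i$ are the simple
roots. We use Sweedler's notation, and write $\varepsilon$ and $S$ for counits
and antipodes.

\begin{teo}\label{main}
\begin{itemize}
\item[{\rm (i)}] There is a unital colinear homomorphism of $\cO$-algebras
$\psi:\bU_\cO\to U_\cO$ such that $\Fr\circ\psi=\id$ and, in $U_\cB$,
\[
\kappa\,\psi(x)=\psi(x)\,\kappa=\phi(x)\qquad\text{for all }x\in\bU_\cO .
\]
\item[{\rm (ii)}] The formula
$x\triangleright a=\psi(x_{(1)})\,a\,\psi(Sx_{(2)})$ makes $U_\cO^{\rm co}$ a
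$\bU_\cO$-module algebra, and $a\otimes x\mapsto a\psi(x)$ is an isomorphism of
algebras
\[
U_\cO^{\rm co}\,\#\,\bU_\cO\xrightarrow{\ \sim\ }U_\cO .
\]
\item[{\rm (iii)}] Over any local $\cO$-algebra $R$, in particular over any field
which is an $\cO$-algebra, a splitting with these properties can be chosen
homogeneous. (The comparison with $\phi$ then takes place over $R[\frac12]$.)
\end{itemize}
\end{teo}

Here the smash product $\#$ is the tensor product with multiplication
$(a\otimes x)(b\otimes y)=a\,(x_{(1)}\triangleright b)\otimes x_{(2)}y$.
In the modular analogue there is no condition on the prime.

\begin{teo}\label{modular}
Let $G$ be a split, simply connected semisimple group over $\bbF_p$, with
Frobenius kernels $G_s$, and let $r\geq1$. The $r$-th Frobenius endomorphism
$\Fr^r$ of $\Dist(G)$ has a unital multiplicative section $\psi$ which is
colinear and homogeneous (with $\Fr^r$ and $p^r$ in place of $\Fr$ and $l$). It
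induces isomorphisms of algebras
\[
\Dist(G_r)\,\#\,\Dist(G)\simeq\Dist(G),\qquad
\Dist(G_r)\,\#\,\Dist(G_s)\simeq\Dist(G_{r+s})\quad(s\geq1).
\]
For $r=1$, the splitting of \cite{GK11} is a direct summand of $\psi$.
\end{teo}

\subsection{}
The point is to have unitality and colinearity together. Indeed $\phi$ is
colinear but not unital, while $x\mapsto\phi(x)+\varepsilon(x)(1-\kappa)$ is
unital but not colinear. A section by Hopf algebra morphisms never exists
(\ref{nohopf}). Over $\bbQ(q)$, a unital colinear section can also be obtained
from Levi's theorem, applied to the Lie algebra
$\{x\mid\delta(x)-x\otimes1\in1\otimes\fg\}$, but this gives no control of
denominators. We do not know whether $\psi$ can always be chosen homogeneous over
$\cO$ itself.

The proof consists in extending the regular representation of the Frobenius
kernel to the whole algebra. The link between extensions of modules and colinear
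algebra maps is a principle of Hopf--Galois theory \cite{MS}. Our starting point
is Donkin's description of the modular Frobenius contraction by the tensor square
of the Steinberg module \cite[2.1, 2.2]{GKSt}. The use of the Steinberg module to
lift projective modules goes back to Humphreys and Verma \cite{HV}. Their
conjecture that every indecomposable projective $G_1$-module lifts to $G$ (see
\cite{DG} for recent progress) is not needed, since we lift only certain direct
sums. Related lifting questions for hyperalgebras were studied in \cite{Do,Ko}.
We have not been able to consult these two papers, and we claim no priority for
the existence of such a lift over a field. Over $\cO$ two further ingredients
enter: a computation in a Grothendieck group, and Jacobinski's cancellation
theorem.

Section~\ref{s2} derives a splitting from a lift of the regular module.
Section~\ref{s3} describes the Frobenius kernel and its Steinberg module over
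$\cO$. Section~\ref{s4} treats local rings, the modular theory and the case
$\mathfrak{sl}_2$. The proof of \ref{main} is completed in Section~\ref{s5}, and
Section~\ref{s6} gives some consequences for modules.

\section{Colinear splittings and the regular module}\label{s2}

\subsection{}\label{setup}
Let $R$ be a commutative ring, and let $\cH$ be $\bU_R$ or one of its triangular
factors $\bU_R^-,\bU_R^0,\bU_R^+$. Kostant's basis $(b_m)_{m\in\bbN^d}$ of $\cH$
consists of ordered products of divided powers of root vectors and of binomials
$\binom{H_i}{n}$. It satisfies
\begin{equation}\label{div}
b_0=1,\qquad\Delta(b_m)=\sum_{m'+m''=m}b_{m'}\otimes b_{m''}.
\end{equation}
Let $D$ be a right $\cH$-comodule algebra, with coaction
$\delta(y)=y_{(0)}\otimes y_{(1)}$ and algebra of coinvariants $C$. Suppose given
a colinear $R$-linear map $\gamma:\cH\to D$ with $\gamma(1)=1$. We write $*$ for
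convolution. The first lemma is standard \cite{DT}.

\begin{lem}\label{cleft}
\begin{itemize}
\item[{\rm (i)}] The map $C\otimes\cH\to D$, $a\otimes x\mapsto a\gamma(x)$, is
an isomorphism of comodules. In particular $C$ is a direct summand of the
$R$-module $D$, and its formation commutes with base change.
\item[{\rm (ii)}] The colinear maps $\cH\to D$ are the $g*\gamma$ with
$g:\cH\to C$ linear.
\item[{\rm (iii)}] If $\gamma$ is multiplicative, then $C$ is an $\cH$-module
algebra for $x\triangleright a=\gamma(x_{(1)})a\gamma(Sx_{(2)})$, and the map in
{\rm (i)} is an algebra isomorphism $C\,\#\,\cH\simeq D$.
\end{itemize}
\end{lem}

By \eqref{div} and induction on $m$, the map $\gamma$ has a convolution inverse
$\gamma'$. Inverting the relation
$\delta\gamma(x)=\gamma(x_{(1)})\otimes x_{(2)}$ gives
$\delta\gamma'(x)=\gamma'(x_{(2)})\otimes Sx_{(1)}$. Hence
$y_{(0)}\gamma'(y_{(1)})\in C$ for all $y\in D$, and
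$y\mapsto y_{(0)}\gamma'(y_{(1)})\otimes y_{(2)}$ is inverse to the map in (i).
It also follows that $\gamma_1*\gamma'$ has values in $C$ when $\gamma_1$ is
colinear. This gives (ii), the converse being clear. In (iii) we have
$\gamma'=\gamma\circ S$. The formula for $\delta\gamma'$ shows that
$x\triangleright a\in C$, the module algebra axioms are immediate, and
$\gamma(x)a=(x_{(1)}\triangleright a)\gamma(x_{(2)})$. \qed

\begin{prop}\label{criterion}
Let $P$ be a left $D$-module which is free of rank one over $C$, with basis $e$.
\begin{itemize}
\item[{\rm (i)}] There is a unique colinear map $\psi:\cH\to D$ with
$\psi(x)e=\varepsilon(x)e$ for all $x$. It is a unital algebra homomorphism.
\item[{\rm (ii)}] Let $P=P'\oplus P''$ be a decomposition of $D$-modules, write
$e=e'+e''$, and let $c\in C$ satisfy $ce=e'$. Then $c$ commutes with $\psi(\cH)$.
If $\gamma(X_i^{(n)})e'=0$ for all $n>0$, then
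$\psi(X_i^{(n)})c=\gamma(X_i^{(n)})c$ for all $n$; similarly for $Y_i$.
\item[{\rm (iii)}] If $D$, $\cH$, $\delta$ and $P$ are graded and $e$ has degree
$0$, then $\psi$ preserves degrees.
\end{itemize}
\end{prop}

For $\psi=g*\gamma$ as in \ref{cleft}(ii), the condition in (i) reads
\[
g(b_m)e=\varepsilon(b_m)e-\sum_{m'+m''=m,\ m''\neq0}g(b_{m'})\gamma(b_{m''})e .
\]
As $a\mapsto ae$ is a bijection $C\to P$, these equations have a unique solution
$g$, and $\psi(1)=1$. Consider
\[
\theta:D\to P\otimes\cH,\qquad\theta(y)=y_{(0)}e\otimes y_{(1)} .
\]
We have $\theta(a\psi(x))=ae\otimes x$ for $a\in C$. So $\theta$ is bijective, by
\ref{cleft}(i) applied to $\psi$. Now
\[
\theta(\psi(x)\psi(x'))=\psi(x_{(1)})\psi(x'_{(1)})e\otimes x_{(2)}x'_{(2)}
=e\otimes xx'=\theta(\psi(xx')),
\]
which proves (i).

In (ii), projection to $P'$ gives $\psi(x)e'=\varepsilon(x)e'$. Therefore
$\theta(\psi(x)c)=e'\otimes x=\theta(c\psi(x))$. Under the additional hypothesis,
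\[
\theta(\gamma(X_i^{(n)})c)=\sum_{j=0}^n\gamma(X_i^{(j)})e'\otimes X_i^{(n-j)}
=e'\otimes X_i^{(n)}=\theta(\psi(X_i^{(n)})c).
\]
In (iii), $\theta$ preserves degrees and $\psi(x)=\theta^{-1}(e\otimes x)$. \qed

\section{The Frobenius kernel: idempotents and the Steinberg module}\label{s3}

\subsection{}\label{facts}
Put $\bbK=\bbQ(q)$. A \emph{lattice} is a module which is finitely generated and
projective over $\cO$. Let $N$ be the number of positive roots, $\rho$ their
half-sum, and $\Lambda$ the weight lattice. For $\lambda\in\Lambda$ put
$\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$. Let $\Lambda_1$ be the set of
weights with all $\lambda_i\in[0,l[$, and write $\lambda=\lambda^0+l\lambda^1$
with $\lambda^0\in\Lambda_1$. We use the following standard facts.
\begin{itemize}
\item[(a)] Multiplication gives $U_\cO\simeq U^-\otimes U^0\otimes U^+$, and
likewise in the opposite order. The homogeneous components of $U^\pm$ are free
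over $\cO$, with ranks given by Kostant's partition function. The products
$\prod_iK_i^{\epsilon_i}\qb{K_i}{t_i}$, with $\epsilon_i\in\{0,1\}$ and
$t_i\in\bbN$, form a basis of $U^0$ \cite[6.7]{L90}.
\item[(b)] The $K_i^l$ are central, and $K_i^{2l}=1$ \cite[4.4]{L89}.
\item[(c)] There are algebra homomorphisms $\gamma^\pm:\bU_\cO^\pm\to U^\pm$ with
$X_i^{(n)}\mapsto E_i^{(nl)}$ and $Y_i^{(n)}\mapsto F_i^{(nl)}$ \cite[8.6]{L90}.
\item[(d)] Let $\chi_\lambda$ be the character of $U^0$ with
$K_i\mapsto q_i^{\lambda_i}$ and $\qb{K_i}{t}\mapsto\qb{\lambda_i}{t}_{q_i}$, and
$\bar\chi_\lambda$ the character of $\bU_\cO^0$ with $H_i\mapsto\lambda_i$. Then
$\chi_\lambda*\chi_\mu=\chi_{\lambda+\mu}$,
$\bar\chi_\mu\circ\Fr=\chi_{l\mu}$ and
$\qb{\lambda_i}{nl}_{q_i}=\binom{\lambda^1_i}{n}$
(\cite[\S3]{L89}, \cite[6.2]{GK15}).
\end{itemize}

\subsection{}\label{signs}
We first separate off the signs $K_i^l$, without inverting $2$. Consider the Hopf
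algebra
\[
\bar U=U_\cO/(K_i^l-1\mid i\in[1,\ell])=U^-\otimes\bar U^0\otimes U^+,
\]
through which $\Fr$ factors. Let $\Gamma=(\bbZ/2)^\ell$. Give $E_i$ and $K_i$ the
$i$-th basis vector of $\Gamma$ as parity, and give $F_i$ parity $0$. The
defining relations respect parity, so $U_\cO$ is $\Gamma$-graded. Let $U'$ be its
component of parity $0$. Since $l$ is odd, the central involution $K_i^l$ has the
parity of $K_i$. Hence $U_\cO=U'\otimes\cO[\Gamma]$, and $U'\to\bar U$ is an
isomorphism. By \eqref{cop}, $\Delta(U')\subset U'\otimes U_\cO$. The inverse
isomorphism is therefore a morphism of $\bU_\cO$-comodule algebras
\begin{equation}\label{iota}
\iota:\bar U\to U_\cO .
\end{equation}
It is a section of the projection and preserves the grading by $\Lambda$.

In $\bar U$ the formulas \eqref{cop} give
\begin{equation}\label{coact}
\delta(E_i^{(n)})=\sum_jE_i^{(n-jl)}\otimes X_i^{(j)},\qquad
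\delta(F_i^{(n)})=\sum_jF_i^{(n-jl)}\otimes Y_i^{(j)} .
\end{equation}
Thus $U^\pm$ and $\bar U^0$ are comodule algebras over $\bU_\cO^\pm$ and
$\bU^0_\cO$. Let $u$, $u^\pm$, $u^0$ be the coinvariants of $\bar U$, $U^\pm$,
$\bar U^0$, and $u^\pm_+$ the augmentation ideal of $u^\pm$. For
$\nu\in\Lambda$ put
\[
\kappa_\nu=\prod_{i=1}^\ell\frac1l\sum_{j=0}^{l-1}q_i^{-j\nu_i}K_i^j
\in\bar U^0_\bbK .
\]
These elements depend only on $\nu$ modulo $l\Lambda$. They are the primitive
idempotents of the $\bbK$-algebra generated by the $K_i$, and $\kappa_0$ is the
image of $\kappa$.

\begin{lem}\label{torus}
The $\kappa_\nu$, $\nu\in\Lambda_1$, lie in $\bar U^0$ and form a basis of $u^0$.
The linear map
\[
\gamma^0:\bU_\cO^0\to\bar U^0,\qquad
\prod_i\binom{H_i}{n_i}\mapsto\prod_i\qb{K_i}{n_il},
\]
is colinear.
\end{lem}

For $t\in\Lambda_1$, the element $\prod_i\qb{K_i}{t_i}$ is a polynomial in the
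$K_i$ over $\bbK$. It thus equals
$\sum_{\nu\in\Lambda_1}\prod_i\qb{\nu_i}{t_i}_{q_i}\kappa_\nu$. The matrix of
these coefficients is unitriangular over $\cO$, so $\kappa_\nu\in\bar U^0$.

By \ref{signs}, the basis elements in \ref{facts}(a) with
$\epsilon_i\equiv t_i\bmod 2$ form a basis of $\bar U^0$. For $\lambda$ dominant,
$\chi_\lambda$ vanishes on such an element unless $t_i\leq\lambda_i$ for all $i$,
and its value is a unit if $t_i=\lambda_i$ for all $i$. So the $\chi_\lambda$
separate the elements of $\bar U^0$. In the same way the
$\chi_\lambda\otimes\bar\chi_\mu$ separate those of $\bar U^0\otimes\bU^0_\cO$.
By \ref{facts}(d),
\[
(\chi_\lambda\otimes\bar\chi_\mu)\circ\delta=\chi_{\lambda+l\mu},\qquad
\chi_\lambda\circ\gamma^0=\bar\chi_{\lambda^1}.
\]
Since $(\lambda+l\mu)^1=\lambda^1+\mu$, the map $\gamma^0$ is colinear. Finally,
$h\in\bar U^0$ is coinvariant if and only if $\lambda\mapsto\chi_\lambda(h)$ is
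$l\Lambda$-periodic, that is, $h=\sum_{\nu\in\Lambda_1}\chi_\nu(h)\kappa_\nu$.
\qed

\begin{prop}\label{kernel}
\begin{itemize}
\item[{\rm (i)}] The map
$\gamma=\gamma^-\otimes\gamma^0\otimes\gamma^+:\bU_\cO\to\bar U$ is colinear. The
algebras $u^\pm$ are graded lattices of rank $l^N$, and multiplication gives
$u\simeq u^-\otimes u^0\otimes u^+\simeq u^+\otimes u^0\otimes u^-$.
\item[{\rm (ii)}] The algebras $u$ and $u^{\leq0}=u^-u^0$ are Hopf subalgebras
of $\bar U$, stable under $S^{-1}$. For $x\in u^+$ we have
$\Delta(x)\in x\otimes1+u\otimes u^+_+$.
\item[{\rm (iii)}] The anti-involution $\tau$ of $\bar U$ which exchanges
$E_i^{(n)}$ with $F_i^{(n)}$ and fixes $K_i$ exchanges $u^+$ with $u^-$.
\end{itemize}
\end{prop}

The algebra maps $\gamma^\pm$ are colinear on generators by \eqref{coact}, hence
colinear. So $U^\pm\simeq u^\pm\otimes\bU^\pm_\cO$ as graded comodules, by
\ref{cleft}. It follows that $u^\pm$ is a lattice with character
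$\prod_{\beta>0}(1-e^{\pm l\beta})/(1-e^{\pm\beta})$, and so of rank $l^N$. The
triangular decomposition of $\bU_\cO$ is an isomorphism of coalgebras. Under it,
$\bar U$ is the external tensor product of the comodules $U^-$, $\bar U^0$,
$U^+$. Hence $\gamma$ is colinear, and
$\bar U\simeq(u^-\otimes u^0\otimes u^+)\otimes\bU_\cO$ as comodules. Taking
coinvariants gives the first decomposition of $u$. The second is obtained in the
same way.

One checks on generators that $(\Fr\otimes\id)\circ\Delta$ is the flip of
$\delta$ on $\bar U$. So $u$ is also the algebra of left coinvariants. By
coassociativity, $\Delta(u)$ lies in $\bar U\otimes u$ and in $u\otimes\bar U$.
As $u$ is a direct summand of $\bar U$, it lies in $u\otimes u$. The maps
$S^{\pm1}$ exchange left and right coinvariants, so they preserve $u$. The same
argument applies inside $U^-\bar U^0$. For $x\in u^+$, the element
$\Delta(x)-x\otimes1$ lies in $u\otimes u$, and by \eqref{cop} its second factors
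can be taken in the augmentation ideal of $U^+$. This proves (ii).

Finally \eqref{coact} gives $\delta\circ\tau=(\tau\otimes\tau)\circ\delta$, where
$\tau$ also denotes the Chevalley anti-involution of $\bU_\cO$. This proves
(iii). \qed

\begin{rema}\label{small}
We obtain $U_\cO^{\rm co}=\iota(u)\otimes\cO[\Gamma]$. This lattice contains the
$E_i,F_i,K_i$ and has rank $2^\ell l^{\dim\fg}$. That is the dimension of the
small quantum algebra which these elements generate over $\bbK$
\cite[8.3]{L90}. So $U_\cO^{\rm co}$ is the intersection of the small quantum
algebra with $U_\cO$.
\end{rema}

\subsection{}\label{modules}
For $\lambda$ dominant, let $V(\lambda)=U^-v_\lambda$ be the Weyl module of
$\bar U$. Its weight spaces are free, and its character is given by Weyl's
formula. Let $k$ be $\bbK$ or a residue field $\cO/\fp$, and let $L_k(\lambda)$
be the simple quotient of $V(\lambda)_k$. We recall three facts of highest weight
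theory \cite{APW,L93}.
\begin{itemize}
\item[(a)] The composition factors of $V(\lambda)_k$ are $L_k(\lambda)$, once,
and some $L_k(\mu)$ with $\mu<\lambda$ dominant.
\item[(b)] The set of weights of a submodule of $V(\lambda)_k$ is stable under
the Weyl group.
\item[(c)] The module $L_k(\lambda)$ has a nondegenerate $\tau$-contravariant
form for which distinct weight spaces are orthogonal.
\end{itemize}
For $\nu\in\Lambda_1$, let $L(\nu)$ be the image of $V(\nu)$ in $L_\bbK(\nu)$; it
is a $\bar U$-lattice. Let
\[
Z(\nu)=u\otimes_{u^0u^+}\chi_\nu,\qquad z_\nu=1\otimes1,
\]
where $u_+^+$ acts by zero on $\chi_\nu$. This $u$-module is free over $u^-$ on
$z_\nu$. Put $\hgt(\lambda)=\sum_{\beta>0}\langle\lambda,\beta^\vee\rangle$.

The next lemma is a form of Curtis's theorem. We give the proof because the
characteristic of $k$ may divide $l$.

\begin{lem}\label{curtis}
\begin{itemize}
\item[{\rm (i)}] For $\nu\in\Lambda_1$, the $u$-module $V(\nu)$ is a quotient of
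$Z(\nu)$.
\item[{\rm (ii)}] The $L_k(\nu)$, $\nu\in\Lambda_1$, are absolutely simple and
pairwise non-isomorphic over $u_k$. Every simple $u_k$-module is one of them, and
$L_k(\nu)$ is the only simple quotient of $Z(\nu)_k$.
\item[{\rm (iii)}] The $u_k$-composition factors of $L(\nu)\otimes k$ are
$L_k(\nu)$, once, and some $L_k(\nu')$ with $\nu'\in\Lambda_1$ and
$\hgt(\nu')<\hgt(\nu)$.
\end{itemize}
\end{lem}

Since $\nu_i<l$, the $F_i^{(nl)}$ with $n>0$ kill $v_\nu$. Hence
$V(\nu)=u^-\gamma^-(\bU^-_\cO)v_\nu=u^-v_\nu$, which is (i).

It follows that $u^-_+L_k(\nu)$ is the sum of the weight spaces other than
$kv_\nu$. By \ref{modules}(c) and \ref{kernel}(iii), the vectors of $L_k(\nu)$
killed by $u^+_+$ form the line $kv_\nu$. The ideals $u_+^\pm$ are nilpotent,
because $u^\pm$ has only finitely many degrees. So every nonzero $u_k$-submodule
contains $v_\nu$, and is the whole module. Endomorphisms preserve $kv_\nu$ and
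are therefore scalar. The action of $u^0$ on this line determines $\nu$.
Conversely, a simple $u_k$-module contains a nonzero vector killed by $u^+_+$ and
fixed by some $\kappa_\nu$, so it is a quotient of $Z(\nu)_k$. The latter is free
of rank one over the local algebra $u_k^-$, and so has a unique maximal
submodule. This proves (ii).

For $\mu$ dominant, $L_k(\mu)$ is a subquotient of $L_k(\mu^0)\otimes V^{\Fr}$,
where $V$ is the Weyl module of $\bU_k$ of highest weight $\mu^1$, pulled back by
$\Fr$. The algebra $u$ acts only on the first factor. So every $u_k$-composition
factor of $L_k(\mu)$ is $L_k(\mu^0)$. If $\mu<\nu$, then
$\hgt(\mu^0)\leq\hgt(\mu)<\hgt(\nu)$. Now (iii) follows from \ref{modules}(a).
\qed

\subsection{}
Put $\sigma=(l-1)\rho$ and $\St=V(\sigma)$. This lattice has rank $l^N$, so
$\St\simeq Z(\sigma)$ over $u$ by \ref{curtis}(i). Let $v^\pm$ be generators of
its weight spaces of weights $\pm\sigma$. For $\lambda=\sigma$, part (ii) below
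is the quantum integral form of Donkin's lemma \cite[2.2]{GKSt}.

\begin{prop}\label{steinberg}
\begin{itemize}
\item[{\rm (i)}] We have $\St_k=L_k(\sigma)$ for all $k$, and $\St=u^+v^-$. The
two duals of $\St$, defined by $S$ and by $S^{-1}$, are isomorphic to $\St$ over
$u$.
\item[{\rm (ii)}] For $\lambda\in\Lambda_1$, the map
$a\mapsto a(v^-\otimes z_\lambda)$ is an isomorphism
$u\kappa_{\lambda-\sigma}\simeq\St\otimes Z(\lambda)$.
\item[{\rm (iii)}] For every $u$-lattice $M$, the $u$-module $\St\otimes M$ is
projective.
\end{itemize}
\end{prop}

The finite-dimensional Hopf algebra $u^{\leq0}_k$ is self-injective. Its
indecomposable projective module $\St_k\simeq u_k^{\leq0}\kappa_\sigma$ therefore
has a simple socle, which must be $kv^-$. So a nonzero $\bar U_k$-submodule of
$\St_k$ contains $v^-$, and then $v^+$ by \ref{modules}(b). Thus
$\St_k=L_k(\sigma)$, which is simple over $u_k$. By Nakayama's lemma,
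$\St=uv^-=u^+v^-$. In either dual of $\St$, a generator of the weight space of
weight $\sigma$ defines a $u$-linear map from $Z(\sigma)$. This map is surjective
modulo every $\fp$, by simplicity. It is then surjective, and bijective by
comparison of ranks. This proves (i).

The vector $v^-\otimes z_\lambda$ is fixed by $\kappa_{\lambda-\sigma}$. For
$x\in u^+$ we have $x(v^-\otimes z_\lambda)=xv^-\otimes z_\lambda$, by
\ref{kernel}(ii). So the image of the map in (ii) contains
$\St\otimes z_\lambda$. The identity
\begin{equation}\label{move}
w\otimes xz=x_{(2)}\bigl(S^{-1}(x_{(1)})w\otimes z\bigr)\qquad(x\in u)
\end{equation}
shows that the map is surjective. Both sides are lattices of rank $l^{2N}$,
whence (ii).

In particular $\St\otimes\St^*\simeq\St\otimes\St\simeq u\kappa_0$ is projective.
The tensor product of a projective $u$-module with a lattice is projective.
Coevaluation and evaluation exhibit $\St\otimes M$ as a direct summand of
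$\St\otimes\St^*\otimes\St\otimes M$. This proves (iii). \qed

\begin{cor}\label{reduction}
Let $R$ be an $\cO$-algebra. Suppose that some $\bar U_R$-module $P''$ is
isomorphic over $u_R$ to $u_R(1-\kappa_0)$. Then assertions {\rm (i)} and
{\rm (ii)} of Theorem~\ref{main} hold over $R$.
\end{cor}

Let $e''\in P''$ correspond to $1-\kappa_0$. Put $P'=(\St\otimes\St)_R$ and
$e'=v^-\otimes v^+$. By \ref{steinberg}(ii), the $\bar U_R$-module
$P=P'\oplus P''$ is free over $u_R$ on $e=e'+e''$, and $\kappa_0e=e'$.
Proposition~\ref{criterion} gives a unital colinear homomorphism
$\bar\psi:\bU_R\to\bar U_R$ whose image commutes with $\kappa_0$. For $n>0$,
neither $-\sigma+nl\alpha_i$ nor $\sigma-nl\alpha_i$ is a weight of $\St$. Hence
\[
E_i^{(nl)}e'=E_i^{(nl)}v^-\otimes v^+=0,\qquad
F_i^{(nl)}e'=v^-\otimes F_i^{(nl)}v^+=0 .
\]
By \ref{criterion}(ii),
\begin{equation}\label{corner}
\bar\psi(X_i^{(n)})\kappa_0=E_i^{(nl)}\kappa_0,\qquad
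\bar\psi(Y_i^{(n)})\kappa_0=F_i^{(nl)}\kappa_0 .
\end{equation}
Since $\Fr(\kappa_0)=1$, the map $\Fr\circ\bar\psi$ fixes the generators and is
the identity.

Put $\psi=\iota\circ\bar\psi$, with $\iota$ as in \eqref{iota}. This is a unital,
colinear and multiplicative section of $\Fr$, and \ref{cleft}(iii) gives the
smash product. Over $R[\frac12]$, the central idempotent
$\zeta=\prod_i\frac12(1+K_i^l)$ cuts out a factor of $U_{R[\frac12]}$ which
projects isomorphically onto $\bar U_{R[\frac12]}$, and
$\kappa=\zeta\,\iota(\kappa_0)$. So $\kappa$ commutes with the image of $\psi$.
By \eqref{corner}, the homomorphism $x\mapsto\psi(x)\kappa$ is given by
\eqref{phi}. \qed

\section{The local case and the modular theory}\label{s4}

\subsection{}\label{local}
We prove Theorem~\ref{main}(iii). A local $\cO$-algebra is an algebra over some
localization $\cO_\fp$ at a maximal ideal. So we may take $R=\cO_\fp$, with
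residue field $k$.

Consider $\Lambda$-graded $u$-modules on which $\kappa_\mu$ acts as the identity
in degree $\mu$. Examples are $Z(\lambda)$, with $z_\lambda$ in degree $\lambda$,
and the module $\hat L(\mu)$, $\mu\in\Lambda$, obtained from $L(\mu^0)$ by
shifting the weight grading by $l\mu^1$. The latter is also a graded
$\bar U$-module. Define $\hat L_\bbK(\mu)$ and $\hat L_k(\mu)$ in the same way.
Over either field, a graded simple module is generated by a vector of maximal
degree, so it is one of these by \ref{curtis}(ii). Their highest degrees are
distinct, so their graded characters are linearly independent.

For $\lambda\in\Lambda_1$ define a graded $\bar U$-lattice
\[
J(\lambda)=\bigoplus_{\mu\in\Lambda}
\hat L(\mu)^{\oplus[Z(\lambda)_\bbK:\hat L_\bbK(\mu)]}.
\]
It has the same graded character as $Z(\lambda)$. Hence $J(\lambda)_k$ and
$Z(\lambda)_k$ have the same graded composition factors. By
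\ref{steinberg}(iii), $\St_k$ is projective over $u_k$, and so is its tensor
product with any module. Tensoring with $\St_k$ therefore splits every short
exact sequence of graded modules, compatibly with the gradings. We obtain an
isomorphism of graded $u_k$-modules
\begin{equation}\label{modp}
\St_k\otimes J(\lambda)_k\simeq\St_k\otimes Z(\lambda)_k .
\end{equation}
Lift the generator $v^-\otimes z_\lambda$ of the right side to a vector
$e_\lambda\in(\St\otimes J(\lambda))_R$ of degree $\lambda-\sigma$. The map
\[
u_R\kappa_{\lambda-\sigma}\to(\St\otimes J(\lambda))_R,\qquad a\mapsto ae_\lambda,
\]
is surjective by Nakayama's lemma, and bijective by comparison of ranks.

Now apply \ref{reduction} with
$P''=\bigoplus_{\lambda\neq\sigma}(\St\otimes J(\lambda))_R$ and
$e''=\sum_{\lambda\neq\sigma}e_\lambda$. Shift the grading of each summand so
that $e_\lambda$ has degree $0$. Then $P$ is a graded $\bar U_R$-module and $e$
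has degree $0$. By \ref{criterion}(iii), $\psi$ is homogeneous. \qed

\subsection{}
We turn to Theorem~\ref{modular}. Take $D=\cH=\Dist(G)=\bU_{\bbF_p}$ and
$\delta=(\id\otimes\Fr^r)\circ\Delta$, and replace $l$ by $p^r$ in the notation
for weights. The map $\Fr^r$ sends $b_{p^rm}$ to $b_m$ and kills the other
elements of Kostant's basis. Hence
\begin{equation}\label{moddelta}
\delta(b_m)=\sum_{m'}b_{m-p^rm'}\otimes b_{m'} .
\end{equation}
So $\gamma(b_m)=b_{p^rm}$ is colinear, and the coinvariants are $u=\Dist(G_r)$.
Let $T$ be the standard maximal torus, and let the $\kappa_\nu$ be the primitive
idempotents of $\Dist(T_r)$.

We use the following facts from \cite[II.3.15, 3.18, 9.6, 10.2]{J}. The simple
$G_rT$-modules are the $L(\mu^0)\otimes p^r\mu^1$, where $L(\mu^0)$ is the simple
$G$-module of highest weight $\mu^0$. The Steinberg module $\St=L(\sigma)$ is
isomorphic to $Z(\sigma)$ over $G_r$, and it is simple and projective over $G_r$
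and $G_rT$.

In particular $\St=u^+v^-$, and the proof of \ref{steinberg}(ii) applies
unchanged. Let $J(\lambda)$ be the direct sum of the $G_rT$-composition factors
of $Z(\lambda)$. It is a sum of simple $G$-modules with shifted gradings, and
\eqref{modp} holds by projectivity of $\St$. So
\[
P=\bigoplus_{\lambda\in\Lambda_1}\St\otimes J(\lambda)
\]
is a graded $\Dist(G)$-module, free over $u$ on a vector $e=\sum e_\lambda$ with
$e_\sigma=v^-\otimes v^+$. After shifting as in \ref{local}, $e$ has degree $0$.
Proposition~\ref{criterion} gives a unital, colinear and homogeneous algebra map
$\psi$ whose image commutes with $\kappa_0$. Exactly as for \eqref{corner},
\[
\psi(X_i^{(n)})\kappa_0=X_i^{(np^r)}\kappa_0,\qquad
\psi(Y_i^{(n)})\kappa_0=Y_i^{(np^r)}\kappa_0 .
\]
Hence $\Fr^r\circ\psi=\id$. For $r=1$ these are the formulas of \cite{GK11}.

The first isomorphism of the theorem is \ref{cleft}(iii). By \eqref{moddelta},
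the inverse image of $D\otimes\Dist(G_s)$ under $\delta$ is $\Dist(G_{r+s})$.
Colinearity then gives $\psi(\Dist(G_s))\subset\Dist(G_{r+s})$, and the second
isomorphism follows by counting dimensions. \qed

\medskip
In rank one the homogeneous splitting is forced. This recovers the splitting of
\cite{Lo}, now including $p=2$.

\begin{cor}\label{sl2}
Let $\fg=\mathfrak{sl}_2$. The assignment $X^{(n)}\mapsto K^{nl}E^{(nl)}$,
$Y^{(n)}\mapsto F^{(nl)}$ defines a unital splitting of $\Fr$ over $\cO$. For
every prime $p$, the assignment $X^{(n)}\mapsto X^{(np)}$,
$Y^{(n)}\mapsto Y^{(np)}$ defines a unital splitting on $\Dist(SL_2)$.
\end{cor}

Take the homogeneous splitting with values in $\bar U_\bbK$, or in $\Dist(SL_2)$,
and write it as $g*\gamma$. As $\gamma$ is homogeneous, so is $g$. But $u$ has no
nonzero element of degree $\pm nl\alpha$ for $n>0$ (with $l=p$ in the modular
case). So the splitting agrees with $\gamma$ on the $X^{(n)}$ and $Y^{(n)}$. In
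the quantum case it is therefore defined over $\cO$, and it remains to apply
$\iota$. \qed

\begin{rema}\label{naive}
In type $A_2$ there is no algebra homomorphism $\bU_\cO\to\bar U$ with
$X_i\mapsto E_i^{(l)}$ and $Y_i\mapsto F_i^{(l)}$. To see this, write weights as
pairs $(\lambda_1,\lambda_2)$ and consider the Weyl module of highest weight
$(1,l-1)$. Its weights $\mu$ satisfy $|\mu_i|\leq l$. Let $w$ be a generator of
the extremal weight space of weight $(l,1-l)$. Then $F_1^{(l)}w$ is nonzero, of
weight $(-l,1)$. The bound on the weights shows that $E_2^{(l)}$ and $F_2^{(l)}$
kill both vectors. Hence $[[E_2^{(l)},F_2^{(l)}],F_1^{(l)}]w=0$, whereas
$[H_2,Y_1]=Y_1$. The same argument applies to $\Dist(SL_3)$, with $l=p$.
\end{rema}

\section{The general case}\label{s5}

\subsection{}\label{uprime}
We now work over $\cO$. The lattice used in \ref{local} is isomorphic to
$u(1-\kappa_0)$ at every prime, but this does not give a global isomorphism. We
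correct it by ideal classes. Put
\[
f=1-\kappa_0,\qquad\Lambda_1'=\Lambda_1\setminus\{\sigma\},\qquad
Z=\bigoplus_{\lambda\in\Lambda_1'}Z(\lambda),\qquad u'=u/\mathrm{Ann}_u(Z).
\]
By \ref{steinberg}(ii), $\St\otimes Z\simeq uf$. By \ref{curtis}(i), $L(\nu)$ is
a $u'$-module for $\nu\in\Lambda_1'$.

A nonzero map $\St_\bbK\to Z(\lambda)_\bbK$ would be an isomorphism, by
simplicity and dimension. This is impossible for $\lambda\neq\sigma$, by
\ref{curtis}(ii). Since $u'$ embeds in a finite sum of copies of $Z$, it is a
lattice and $\Hom_u(\St,u')=0$. As $\St$ is projective over $u$, we get
\begin{equation}\label{nost}
\Hom_u(\St,M)=0\quad\text{for every $u'$-module $M$}.
\end{equation}
Let $G_0(u')$ be the Grothendieck group of finitely generated $u'$-modules.
Tensor product over $\cO$ makes it a module over $K_0(\cO)$.

\begin{lem}\label{groth}
There are $\cO$-lattices $I_\nu$, $\nu\in\Lambda_1'$, such that the
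$\bar U$-lattice $J=\bigoplus_{\nu\in\Lambda_1'}I_\nu\otimes_\cO L(\nu)$
satisfies $[J]=[Z]$ in $G_0(u')$.
\end{lem}

Let $G'$ be the $K_0(\cO)$-submodule generated by the $[L(\nu)]$,
$\nu\in\Lambda_1'$. For $k=\cO/\fp$ we have
\[
[L(\nu)\otimes k]=(1-[\fp])\,[L(\nu)]\in G'.
\]
By \ref{curtis}(iii) and induction on $\hgt(\nu)$, we get $[L_k(\nu)]\in G'$ for
all $\nu\in\Lambda_1'$. By \ref{curtis}(ii) and \eqref{nost}, these are all the
simple $u'$-modules, as $\fp$ varies. So $G'$ contains the class of every
finitely generated $u'$-module which is torsion over $\cO$.

Intersect $Z$ with a composition series of $Z_\bbK$. Each subquotient is a
$u'$-lattice in some $L_\bbK(\nu)$, and $\nu\neq\sigma$ by \eqref{nost}. It
contains a copy of $L(\nu)$ with torsion quotient, so its class lies in $G'$.
Thus
\[
[Z]=\sum_{\nu\in\Lambda_1'}c_\nu[L(\nu)],\qquad c_\nu\in K_0(\cO).
\]
Extending scalars to $\bbK$ shows that $c_\nu$ has rank
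$[Z_\bbK:L_\bbK(\nu)]$. This rank is positive, since $Z(\nu)$ is a summand of
$Z$. Over a Dedekind ring, every class of positive rank in $K_0$ is the class of
a projective module. So $c_\nu=[I_\nu]$ for a lattice $I_\nu$. \qed

\begin{lem}\label{stable}
For some $n\geq0$ there is an isomorphism of $u$-modules
\[
(\St\otimes J)\oplus(uf)^n\simeq(uf)^{n+1}.
\]
\end{lem}

Let $\cP$ be the category of direct summands of the modules $(uf)^n$. We claim
that $\St\otimes M\in\cP$ for every $u'$-lattice $M$. This module is projective
by \ref{steinberg}(iii), so it suffices to show that it is generated by
$f(\St\otimes M)$. If not, it has a simple quotient killed by $f$. By
\ref{curtis}(ii) this quotient is the trivial module $L_k(0)=k$, for some residue
field $k$. By \eqref{move}, the resulting pairing $\St\otimes M\to k$ gives a
nonzero $u$-linear map from $M$ to the dual of $\St_k$ defined by $S^{-1}$. That
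dual is the simple module $\St_k$, by \ref{steinberg}(i). So $\St_k$ is a
$u'$-module, which contradicts \eqref{nost}. The claim follows.

The function $M\mapsto[\St\otimes M]\in K_0(\cP)$ is additive on short exact
sequences of $u'$-lattices, since these split after tensoring with $\St$.
Submodules and extensions of lattices are lattices, and every finitely generated
$u'$-module is a quotient of a lattice. By Grothendieck's resolution theorem, the
Grothendieck group of $u'$-lattices is therefore $G_0(u')$
(cf.\ \cite[\S38]{CR}). Now \ref{groth} gives
$[\St\otimes J]=[\St\otimes Z]=[uf]$ in $K_0(\cP)$, which is the assertion. \qed

\subsection{}\label{jacob}
We use the following case of Jacobinski's cancellation theorem
(\cite{Ja}, \cite[\S51]{CR}). \emph{Let $B$ be an $\cO$-order in a finite product
of matrix algebras over the number field $\bbK$. If a $B$-module $M$ satisfies
$M\oplus B^n\simeq B^{n+1}$, then $M\simeq B$.} The Eichler condition required by
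that theorem holds because the algebra is split.

\begin{prop}\label{free}
The $\bar U$-module $\St\otimes J$ is isomorphic to $u(1-\kappa_0)$ over $u$.
\end{prop}

Put $B=fuf$. The functor $M\mapsto fM$ is an equivalence from $\cP$ to the
category of finitely generated projective $B$-modules, and it sends $uf$ to $B$.
By \ref{stable}, the module $M=f(\St\otimes J)$ satisfies
$M\oplus B^n\simeq B^{n+1}$.

All simple $u_\bbK$-modules are absolutely simple. So $u_\bbK$, and hence its
corner $B_\bbK$, is modulo its radical a product of matrix algebras over $\bbK$.
The ideal $\mathfrak n=B\cap\mathrm{rad}(B_\bbK)$ is nilpotent, and
$B/\mathfrak n$ is an order as in \ref{jacob}. Therefore
$M/\mathfrak nM\simeq B/\mathfrak n$. Projective modules which are isomorphic
modulo a nilpotent ideal are isomorphic. So $M\simeq B$, and
$\St\otimes J\simeq uf$. \qed

\medskip
Corollary~\ref{reduction}, with $R=\cO$ and $P''=\St\otimes J$, now completes the
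proof of Theorem~\ref{main}. We add that colinearity cannot be strengthened to
compatibility with the full comultiplication.

\begin{prop}\label{nohopf}
Let $R$ be a nonzero $\cO$-algebra. No primitive element of $U_R$ is sent to
$X_i$ by $\Fr$. In particular, no section of $\Fr$ is a morphism of Hopf
algebras.
\end{prop}

Suppose that $x$ is primitive and $\Fr(x)=X_i$. Passing to a homogeneous
component, we may assume that $x$ has degree $l\alpha_i$. The right ideal $I$
generated by the $F_j^{(n)}$, $n>0$, is a coideal by \eqref{cop}. It is
complementary to the subcoalgebra $U_R^0U_R^+$. So the component of $x$ in this
subcoalgebra is primitive. It has the form $hE_i^{(l)}$ with $h\in U^0_R$. The
term of bidegree $((l-1)\alpha_i,\alpha_i)$ in its coproduct is
\[
q_i^{l-1}\Delta(h)\,(E_i^{(l-1)}K_i\otimes E_i).
\]
This must vanish, so $h=0$ by \ref{facts}(a). Then $x\in I$, and $X_i$ lies in
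the right ideal of $\bU_R$ generated by the $Y_j^{(n)}$, $n>0$. This contradicts
the triangular decomposition of $\bU_R$. \qed

\section{Contraction}\label{s6}

\subsection{}
Let $R$ be an $\cO$-algebra, and fix a splitting $\psi$ over $R$ as in
\ref{main}. For a $U_R$-module $M$, let $M^\psi$ be the whole of $M$, with
$\bU_R$ acting through $\psi$. The functor $M\mapsto M^\psi$ is exact and
faithful. The Frobenius contraction $M^\phi=\kappa M$ of \cite[\S6]{GK15} is
exact, but it kills every weight module having no weight in $l\Lambda$. For a
$\bU_R$-module $V$, we write $V^{\Fr}$ for its pullback by $\Fr$.

\begin{prop}\label{contraction}
\begin{itemize}
\item[{\rm (i)}] We have $(V^{\Fr})^\psi=V$ and
$(M\otimes V^{\Fr})^\psi=M^\psi\otimes V$.
\item[{\rm (ii)}] If $2$ is invertible in $R$, then $M^\phi$ is naturally a
direct summand of $M^\psi$.
\item[{\rm (iii)}] If $\psi$ is homogeneous and $M$ is the direct sum of its
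weight spaces, then $\bigoplus_{\mu\in\Lambda}M_{\lambda+l\mu}$ is a
$\bU_R$-submodule of $M^\psi$ for every $\lambda\in\Lambda$.
\end{itemize}
\end{prop}

The element $\psi(x)$ acts on $V^{\Fr}$ through $\Fr\,\psi(x)=x$. It acts on
$M\otimes V^{\Fr}$ through $\delta\psi(x)=\psi(x_{(1)})\otimes x_{(2)}$. This
gives (i). The projector in (ii) is $\kappa$, by \ref{main}(i). For (iii), the
image of $\psi$ has all its degrees in $l\Lambda$. \qed

\subsection{}
In characteristic zero, Arkhipov and Gaitsgory \cite{AG} relate the modules over
the big and the small quantum algebra through an action of the algebraic group on
a category. The splitting provides an action on the Frobenius kernel itself, in
any characteristic.

\begin{cor}
Let $k$ be a field which is an $\cO$-algebra, and let $G$ be the split simply
connected group of type $A$ over $k$, where $A$ is the given Cartan matrix. Then
$G$ acts rationally on $U_k^{\rm co}$ by algebra automorphisms, and
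finite-dimensional $U_k$-modules are the same as finite-dimensional
$G$-equivariant $U_k^{\rm co}$-modules. In the setting of \ref{modular}, the same
holds with $\Dist(G)$ and $\Dist(G_r)$ in place of $U_k$ and $U_k^{\rm co}$.
\end{cor}

We have $\bU_k=\Dist(G)$. Since $G$ is semisimple and simply connected, its
finite-dimensional representations form the same tensor category as those of
$\Dist(G)$ \cite[II.1.20]{J}. So the finite-dimensional module algebra
$U_k^{\rm co}$ is a rational $G$-algebra. By \ref{main}(ii), a $U_k$-module is a
vector space with actions of $U_k^{\rm co}$ and $\bU_k$ such that
$x(am)=(x_{(1)}\triangleright a)(x_{(2)}m)$. In finite dimension this says that
the action map $U_k^{\rm co}\otimes M\to M$ is $G$-equivariant. The modular case
follows in the same way from \ref{modular}. \qed

\begin{thebibliography}{GKred}

\bibitem[APW]{APW} H.~H. Andersen, P. Polo, K. Wen, \emph{Representations of
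quantum algebras}, Invent. Math. 104 (1991).

\bibitem[An]{An} N. Andruskiewitsch, \emph{Notes on extensions of Hopf algebras},
Canad. J. Math. 48 (1996).

\bibitem[AG]{AG} S. Arkhipov, D. Gaitsgory, \emph{Another realization of the
category of modules over the small quantum group}, Adv. Math. 173 (2003).

\bibitem[CR]{CR} C.~W. Curtis, I. Reiner, \emph{Methods of representation
theory}, Vol.~II, Wiley, 1987.

\bibitem[DT]{DT} Y. Doi, M. Takeuchi, \emph{Cleft comodule algebras for a
bialgebra}, Comm. Algebra 14 (1986).

\bibitem[Do]{Do} S. Donkin, \emph{Hopf complements and injective comodules for
algebraic groups}, Proc. London Math. Soc. 40 (1980).

\bibitem[DG]{DG} S. Donkin, H. Geranios, \emph{On the Humphreys--Verma Conjecture
for semisimple algebraic groups of rank $2$}, arXiv:2606.23954.

\bibitem[G]{G} M. Gros, \emph{A splitting of the Frobenius morphism on the whole
algebra of distributions of $SL_2$}, Algebr. Represent. Theory 15 (2012).

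\bibitem[GK11]{GK11} M. Gros, M. Kaneda, \emph{Contraction par Frobenius de
$G$-modules}, Ann. Inst. Fourier 61 (2011); arXiv:1004.1939.

\bibitem[GK15]{GK15} M. Gros, M. Kaneda, \emph{Un scindage du morphisme de
Frobenius quantique}, Ark. Mat. 53 (2015); arXiv:1302.2437.

\bibitem[GKSt]{GKSt} M. Gros, M. Kaneda, \emph{Contraction par Frobenius et
modules de Steinberg}, arXiv:1707.00960.

\bibitem[GKred]{GKred} M. Gros, M. Kaneda, \emph{Un scindage du morphisme de
Frobenius sur l'alg\`ebre des distributions d'un groupe r\'eductif},
arXiv:1712.06835.

\bibitem[HV]{HV} J.~E. Humphreys, D.-N. Verma, \emph{Projective modules for
finite Chevalley groups}, Bull. Amer. Math. Soc. 79 (1973).

\bibitem[Ja]{Ja} H. Jacobinski, \emph{Genera and decompositions of lattices over
orders}, Acta Math. 121 (1968).

\bibitem[J]{J} J.~C. Jantzen, \emph{Representations of algebraic groups},
2nd ed., Amer. Math. Soc., 2003.

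\bibitem[Ko]{Ko} M. Koppinen, \emph{Decomposing and lifting hyperalgebras},
Ann. Univ. Turku. Ser. A~I 184 (1983).

\bibitem[Lo]{Lo} G. Lonergan, \emph{A strong splitting of the Frobenius morphism
on the algebra of distributions of $SL_2$}, arXiv:1611.07512.

\bibitem[L89]{L89} G. Lusztig, \emph{Modular representations and quantum groups},
Contemp. Math. 82 (1989).

\bibitem[L90]{L90} G. Lusztig, \emph{Quantum groups at roots of $1$},
Geom. Dedicata 35 (1990).

\bibitem[L93]{L93} G. Lusztig, \emph{Introduction to quantum groups},
Birkh\"auser, 1993.

\bibitem[Mc]{Mc} K. McGerty, \emph{Generalized $q$-Schur algebras and quantum
Frobenius}, Adv. Math. 214 (2007); arXiv:math/0511697.

\bibitem[MS]{MS} G. Militaru, D. \c{S}tefan, \emph{Extending modules for Hopf
Galois extensions}, Comm. Algebra 22 (1994).

\end{thebibliography}

\end{document}
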